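\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Optimal uniform stability for Monge-Amp\`ere equations on compact Hessian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hultgren and \"Onnheim proved existence and uniqueness for Monge-Amp\`ere equations on compact Hessian manifolds. We strengthen uniqueness to an optimal estimate. In dimension $n$, if the measure on the dual manifold has a positive Lipschitz density, then the solutions for two arbitrary probability measures differ in the uniform norm by at most $CW_1^{1/n}$, where $W_1$ is the Wasserstein distance. If the dual measure is only bounded from below, a logarithmic factor appears, and we determine its power. For the Cheng-Yau equation on special manifolds, the optimal exponent in $W_p$ is $p/(p+n-1)$ for every finite $p\ge1$.
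\end{abstract}

\tableofcontents

\section{Introduction}
Consider a convex domain $\Omega\subset\R^n$ and a group $\Pi$ of affine maps acting on it freely, properly and cocompactly. Suppose that $\Omega$ carries a smooth proper function $\phi_\rf$ with positive definite, $\Pi$-invariant Hessian. Then $\Pi$ also acts on $\Omega^*=d\phi_\rf(\Omega)$. The Hessians of $\phi_\rf$ and of its Legendre transform make $M=\Omega/\Pi$ and $M^*=\Omega^*/\Pi$ compact Riemannian manifolds. We identify measures on these with invariant measures upstairs. Given probability measures $\mu$ on $M$ and $\nu=f\,dy$ on $M^*$, we study Alexandrov solutions of
\begin{equation}\label{eq:ma}
f(d\phi)\det(\phi_{ij})=\mu,\qquad \phi\text{ convex},\quad \phi-\phi_\rf\ \ \Pi\text{-invariant}.
\end{equation}
The main theorem of Hultgren and \"Onnheim \cite{HO} states that a solution exists, that it is unique up to a constant when $\nu$ has full support, and that it is regular when the data are. By compactness they deduce that it depends continuously on $\mu$ in the uniform norm. We find the best possible rate. Write $\osc=\max-\min$, and let $W_p$ be the $p$-Wasserstein distance.

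\begin{theorem}\label{thm:main}
Let $f$ be positive and locally Lipschitz. There is a constant $C$ such that, for all probability measures $\mu_0,\mu_1$ on $M$, the corresponding solutions of \eqref{eq:ma} satisfy
$$\osc(\phi_0-\phi_1)\le C\,W_1(\mu_0,\mu_1)^{1/n}.$$
For no choice of $\Omega$, $\Pi$, $\phi_\rf$ and $f$ can the exponent $1/n$ be increased.
\end{theorem}

\subsection{Geometric formulation}
By a theorem of Shima \cite{Sh}, every compact connected Hessian manifold is a quotient as above. The function $\phi_\rf$ is a section of an affine $\R$-bundle $L\to M$, and \eqref{eq:ma} reads $\MA_\nu(\phi)=\mu$ for a convex section $\phi$ of $L$. Monge-Amp\`ere equations on such manifolds go back to Cheng and Yau \cite{CY}; see also \cite{De,CV} and, for degenerate data, \cite{GT}.

For arbitrary probability measures $\mu$ and $\nu$, a \emph{solution for $(\mu,\nu)$} is a convex section minimizing the Kantorovich functional
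$$F_{\mu,\nu}(\phi)=\int_M(\phi-\phi_\rf)\,d\mu+\int_{M^*}(\phi^*-\phi_\rf^*)\,d\nu .$$
Let $\sigma$ be the normalized Riemannian volume of $M^*$. We call $\nu$ \emph{regular} if it has a positive Lipschitz density with respect to $\sigma$. The next two theorems let both measures vary, and put a hypothesis on only one of the four.

\begin{theorem}\label{thm:geom}
Let $(M,L)$ be a compact Hessian manifold and let $\phi_i$ be a solution for $(\mu_i,\nu_i)$, $i=0,1$. If $\nu_0$ is regular, then
$$\osc(\phi_0-\phi_1)\le C\Big(W_1(\mu_0,\mu_1)^{1/n}+W_1(\nu_0,\nu_1)^{1/(n+1)}\Big),$$
where $C$ depends only on $(M,L,\phi_\rf)$ and $\nu_0$.
\end{theorem}

\begin{theorem}\label{thm:rough}
Let $n\ge2$, and assume only that $\nu_0\ge c_0\sigma$ for some $c_0>0$. With $W=W_1(\mu_0,\mu_1)$,
$$\osc(\phi_0-\phi_1)\le C\Big(W^{1/n}\log^{1-1/n}(2+1/W)+W_1(\nu_0,\nu_1)^{1/(n+1)}\Big),$$
where $C$ depends only on $(M,L,\phi_\rf)$ and $c_0$.
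\end{theorem}

\begin{remark}
For the Dirichlet problem, the classical Alexandrov estimate bounds $|\phi_0-\phi_1|$ by the power $1/n$ of the total variation of $\mu_0-\mu_1$; see \cite{JTX} for refinements. Theorem~\ref{thm:main} has the same exponent, but for a distance that metrizes weak convergence.
\end{remark}

\subsection{Optimal Transport Interpretation}
The section $\phi^*$ is the potential of the optimal transport from $\nu$ to $\mu$. Stability of potentials for arbitrary targets was initiated by Berman \cite{Be}. Delalande and M\'erigot \cite{DM} proved the $L^2$ bound $CW_1^{1/2}$ on convex domains, and \cite{KLM} extends it to Riemannian manifolds. The $L^2$ bound $CW_2$ was recently obtained by OpenAI \cite{OA} for uniform measures on convex bodies. Letrouit and Manole \cite{LM} and Ruan \cite{Ru} proved it for classes of log-concave measures; see also \cite{HZ}. Ford \cite{Fo} perturbs both marginals and obtains sharp bounds for plans and maps.

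These $L^2$ bounds are optimal, but they do not give optimal uniform bounds. Interpolated with the Lipschitz estimate, they give the exponent $1/(n+2)$ in $W_1$ and $2/(n+2)$ in $W_2$. We obtain $1/n$ and, in the flat case, $2/(n+1)$. Cui, Gu, Le, Wang and Zhou \cite{CGLWZ} prove Lipschitz stability of the Dirichlet problem in a negative norm, for densities bounded above and below. Here $\mu_0$ and $\mu_1$ are unrestricted.

\subsection{The Legendre Transform}
To bound $W_1$ from below one needs a Lipschitz test function. The usual choice, $\phi_0-\phi_1$, loses too much. We instead use the Legendre transform to build a decreasing sequence of convex envelopes, whose coincidence sets spread over $M$ at unit speed or faster. The test function is their arrival time.

Several ingredients are borrowed. Comparing $\phi_1$ with $(1-\theta)\phi_0+\theta\rho$ is a device of pluripotential theory \cite{Ko}. Convexity estimates for the Kantorovich functional underlie \cite{Be,DM}. The Cauchy-Schwarz step in Lemma~\ref{lem:sob} also appears in \cite{CGLWZ}. In Section~\ref{sec:special}, the linearization and the Bochner-type $L^2$ bound are periodic counterparts of arguments in \cite{LM}. The obstacle decomposition used there is the one that Ouyang, Spector and Stockdale \cite{OSS} applied to Riesz transforms.

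\subsection{Further results}
If $M$ is special, meaning that $\Pi$ preserves volume, and $\nu$ is the parallel probability measure, then \eqref{eq:ma} is the equation of Cheng and Yau. For it we treat every Wasserstein distance.

\begin{theorem}\label{thm:special}
Let $(M,L)$ be special and $\nu$ parallel, and let $\MA_\nu(\phi_i)=\mu_i$. For $1\le p<\infty$,
$$\osc(\phi_0-\phi_1)\le C_p\,W_p(\mu_0,\mu_1)^{p/(p+n-1)}.$$
Moreover, $\osc(\phi_0-\phi_1)\le CW_\infty\log(2+1/W_\infty)$, where $W_\infty=W_\infty(\mu_0,\mu_1)$.
\end{theorem}

\subsection{Atomic measures}
Suppose that the mass of $\mu$ is moved to the nearest points of a finite $\delta$-net. For regular $\nu$ the new solution is piecewise affine \cite{HO}. Our results bound its uniform error by $C\delta^{1/n}$, and by $C\delta\log(2+1/\delta)$ for the Cheng-Yau equation. Measures with atoms also show that our estimates are optimal.

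\begin{theorem}\label{thm:sharp}
The following hold on every compact Hessian manifold.
\begin{enumerate}
\item[(i)] Let $\nu$ be regular and $1\le p<\infty$. There are $\mu_0\ne\mu_1$, arbitrarily close in $W_p$, whose solutions satisfy $\osc(\phi_0-\phi_1)\ge cW_p(\mu_0,\mu_1)^{p/(p+n-1)}$, with $c>0$ fixed.
\item[(ii)] The exponent $1/(n+1)$ in Theorem~\ref{thm:geom} cannot be increased.
\item[(iii)] For $n\ge2$ and $c_0=1/2$, the power $1-1/n$ of the logarithm in Theorem~\ref{thm:rough} cannot be decreased, even when $\nu_0=\nu_1$.
\end{enumerate}
\end{theorem}

\begin{remark}
We leave three questions open. We do not determine the exponent for $p>1$ outside the setting of Theorem~\ref{thm:special}. We do not know whether the logarithm for $p=\infty$ is needed. Finally, the measures $\nu$ in (iii) vary and are not bounded above, so (iii) does not decide whether Theorem~\ref{thm:rough} needs a logarithm for bounded densities.
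\end{remark}

\section{Geometric Setting}
A section of $L$ is a function $\phi$ on $\Omega$ such that $\phi-\phi_\rf$ is invariant. We put $\phi^*(y)=\sup_{x\in\Omega}\langle x,y\rangle-\phi(x)$ for $y\in\Omega^*$, and $\psi_\rf=\phi_\rf^*$. For absolutely continuous $\nu$, the measure $\MA_\nu(\phi)$ is the image of $\nu$ under $d\phi^*$. We use the following facts. The first three are from \cite{HO} and the last is from \cite{GT}.
\begin{enumerate}
\item[(a)] The domain $\Omega^*$ is convex, and $\phi_\rf-\langle\cdot,y\rangle$ is proper for every $y\in\Omega^*$. If $\phi-\phi_\rf$ is bounded and invariant, then $\phi^*$ is a convex section over $M^*$, and $\phi^{**}$ is the largest convex section below $\phi$. The same holds with $M$ and $M^*$ interchanged.
\item[(b)] The functions $\phi-\phi_\rf$ and $\phi^*-\psi_\rf$ are Lipschitz on $M$ and $M^*$, uniformly over all convex sections $\phi$.
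\item[(c)] Solutions exist for every $(\mu,\nu)$. For absolutely continuous $\nu$ they are the convex sections with $\MA_\nu(\phi)=\mu$. They are smooth and strictly convex if both measures have smooth positive densities.
\item[(d)] Smooth strictly convex sections are uniformly dense among convex sections.
\end{enumerate}
By (a), $\max(\phi-\rho)=\max(\rho^*-\phi^*)$ for convex sections. By the Fenchel-Young inequality, $\phi$ is a solution whenever some coupling of $\mu$ and $\nu$ is concentrated on the graph of $\partial\phi$. The operator $\MA_\nu$ is weakly continuous under uniform convergence, since the gradients $d\phi^*$ converge almost everywhere.

Fix a relatively compact Borel fundamental domain $D\subset\Omega$. If $y\in\partial\phi(x)$, then $\phi_\rf(x)+\psi_\rf(y)-\langle x,y\rangle\le\osc(\phi-\phi_\rf)$. So by (a) and (b) there is a compact convex $D^*\subset\Omega^*$ containing $\partial\phi(D)$ for all convex $\phi$. Put $R=\diam D^*$. For Borel $X\subset D$ we have $\MA_\nu(\phi)(X)=\nu(\partial\phi(X))$.

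The constants $C,c>0$ never depend on the convex sections under consideration.

\subsection{Legendre Transform}
For smooth strictly convex sections $\phi_0,\phi_1$ and $0\le s\le1$ we write
$$g=\phi_0-\phi_1,\quad \phi_s=(1-s)\phi_0+s\phi_1,\quad\psi_s=\phi_s^*,\quad T_s=d\psi_s,\quad u_s=g\circ T_s .$$
Let $(\psi^{ij})$ denote the inverse Hessian. Differentiation in $s$ gives
\begin{equation}\label{eq:var}
\dot\psi_s=u_s,\qquad \dot u_s=\psi_s^{ij}\,\partial_iu_s\,\partial_ju_s\ge0 .
\end{equation}
In particular $u_0\le\psi_1-\psi_0\le u_1$. Put
$$\En_\psi(v)=\int_{M^*}\psi^{ij}v_iv_j\,d\sigma,\qquad \|v\|_{L^p/\R}=\inf_{m\in\R}\|v-m\|_{L^p(\sigma)},\qquad q=\frac{2n}{n-1},$$
with $q=\infty$ if $n=1$.

\begin{lemma}\label{lem:sob}
Let $\psi$ be a smooth strictly convex section over $M^*$ and $v$ a Lipschitz function. Then $\|v\|_{L^q/\R}^2\le C\En_\psi(v)$. If $\sigma(v=0)\ge1/4$, then $\|v^2\|_{W^{1,1}}\le C\En_\psi(v)$.
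\end{lemma}
\begin{proof}
Suppose that $\sigma(v=0)\ge1/4$. Let $\Delta$ be the trace of the Hessian of $\psi$ in the reference metric, so that $|dv|^2\le\Delta\,\psi^{ij}v_iv_j$. Integration by parts and (b) give $\int v^2\Delta\,d\sigma\le C\|v^2\|_{W^{1,1}}$. By the Poincar\'e and Cauchy-Schwarz inequalities,
$$\|v^2\|_{W^{1,1}}\le C\int|v||dv|\,d\sigma\le C\En_\psi(v)^{1/2}\|v^2\|_{W^{1,1}}^{1/2}.$$
This is the second claim. For the first, apply it to $(v-m)_\pm$, where $m$ is a median, and use $W^{1,1}\subset L^{q/2}$.
\end{proof}

\begin{proposition}\label{prop:coer}
Let $\nu\ge c_0\sigma$ be absolutely continuous, let $\phi_0,\phi_1$ be convex sections, and put $\mu=\MA_\nu(\phi_0)$. Then
$$F_{\mu,\nu}(\phi_1)-F_{\mu,\nu}(\phi_0)\ge c\,\|\phi_1^*-\phi_0^*\|_{L^q/\R}^2\ge c'\osc(\phi_1-\phi_0)^{n+1}.$$
\end{proposition}
\begin{proof}
By (d) we may take the sections smooth and strictly convex. Put $u=\psi_1-\psi_0$. The left side equals $\int(u-u_0)\,d\nu$, which is at least $c_0\Gamma$, where
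$$\Gamma=\int(u-u_0)\,d\sigma=\int_0^1(1-s)\,\En_{\psi_s}(u_s)\,ds .$$
By Lemma~\ref{lem:sob}, the function $\bar u=2(\psi_{1/2}-\psi_0)=2\int_0^{1/2}u_s\,ds$ satisfies $\|\bar u\|_{L^q/\R}\le C\Gamma^{1/2}$. Since $u_0\le\bar u\le u$, we have $\|u-\bar u\|_{L^1}\le\Gamma$. As $u-\bar u$ is uniformly Lipschitz, $\|u-\bar u\|_{L^\infty}\le C\Gamma^{1/(n+1)}$. Interpolation gives $\|u-\bar u\|_{L^q}\le C\Gamma^{1/2}$, and the first inequality follows. The second holds because $u$ is uniformly Lipschitz and $1+n/q=(n+1)/2$.
\end{proof}

\begin{corollary}\label{cor:nu}
If $\nu_0\ge c_0\sigma$ and $\phi_i$ is a solution for $(\mu,\nu_i)$, then $\osc(\phi_0-\phi_1)^{n+1}\le CW_1(\nu_0,\nu_1)$.
\end{corollary}
\begin{proof}
By (b) and the minimality of $\phi_1$, we have $F_{\mu,\nu_0}(\phi_1)-F_{\mu,\nu_0}(\phi_0)\le CW_1(\nu_0,\nu_1)$. If $\nu_0$ is absolutely continuous, apply Proposition~\ref{prop:coer}. Otherwise compare both sections with the solution for $(\mu,\nu')$, where $\nu'\ge c_0\sigma$ is absolutely continuous, and let $\nu'\to\nu_0$.
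\end{proof}

\section{Stability of Monge-Amp\`ere equations}
By Corollary~\ref{cor:nu}, it suffices to prove Theorems~\ref{thm:geom} and \ref{thm:rough} when $\nu_0=\nu_1=\nu$ is absolutely continuous. By (d), we may assume that $\phi_0$ and $\phi_1$ are smooth and strictly convex, with $\mu_i=\MA_\nu(\phi_i)$. Put $W=W_1(\mu_0,\mu_1)$.

Call $t\in\R$ \emph{admissible} for $(\phi_0,\phi_1)$ if $\sigma(u_1>t)\le3/4$. Let $m$ be a $\sigma$-median of $u_0$. Since
$$c_0\int(u_1-u_0)\,d\sigma\le\int g\,d(\mu_1-\mu_0)\le CW,$$
the number $m+C'W$ is admissible for $(\phi_0,\phi_1)$ when $C'$ is large. Also $-m$ is admissible for $(\phi_1,\phi_0)$. Hence a bound on $\max g-t$, valid for all pairs and all admissible $t$, gives a bound on $\osc g$ up to an error $C'W$.

\begin{proposition}\label{prop:local}
Let $\nu$ be regular, let $t$ be admissible, and let $\pi$ be a coupling of $\mu_0$ and $\mu_1$. Put
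$$\mathcal W=\int_{\{(x,x'):\,g(x')>t\}}d(x,x')\,d\pi .$$
Then $\max g-t\le C(\theta+\theta^{1-n}\mathcal W)$ for all $0<\theta\le1/2$.
\end{proposition}

Taking $\pi$ optimal and $\theta=W^{1/n}$ proves Theorem~\ref{thm:geom}, the case $W^{1/n}>1/2$ being covered by (b). Theorem~\ref{thm:main} follows from Theorem~\ref{thm:geom} and Theorem~\ref{thm:sharp}(i).

\subsection{Envelopes}
Assume the hypotheses of Proposition~\ref{prop:local}. Let $\omega=\phi_0-g/\theta$, a smooth section that need not be convex. For a convex section $\rho$ put
$$\tilde\rho=(1-\theta)\phi_0+\theta\rho,\qquad A(\rho)=\{\rho>\omega\}=\{\tilde\rho>\phi_1\}\subset M,$$
$$Z(\rho)=\{x\in M:\rho(x)=\omega(x),\ \partial\rho(x)\ne\{d\omega(x)\}\},$$
$$Q(\rho)=\mu_1(A(\rho))-\MA_\nu(\tilde\rho)(A(\rho)).$$
Norms of covectors in this subsection are Euclidean and are computed on $D$.

\begin{lemma}\label{lem:mass}
We have $\mu_0\le(1+C\theta)\MA_\nu(\tilde\rho)$.
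\end{lemma}
\begin{proof}
By (d) we may take $\rho$ smooth. On $D$ we have $\det D^2\tilde\rho\ge(1-\theta)^n\det D^2\phi_0$ and $|d\tilde\rho-d\phi_0|\le R\theta$. The logarithm of the density of $\nu$ is Lipschitz on $D^*$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:flux}
We have $\displaystyle Q(\rho)\ge c\,\theta^n\int_{Z(\rho)}\big(1+|dg|/\theta\big)\,d\MA_\nu(\rho)$.
\end{lemma}
\begin{proof}
Write $A=A(\rho)$, $Z=Z(\rho)$ and $\hat\phi=\max(\phi_1,\tilde\rho)$. The section $\hat\phi$ is not differentiable at any point of $Z$. As $\mu_1$ is absolutely continuous, $\mu_1(Z)=0$. On the open set $A$ we have $\MA_\nu(\hat\phi)=\MA_\nu(\tilde\rho)$. Off $A$ we have $d\phi_1(x)\in\partial\hat\phi(x)$, and so $\MA_\nu(\hat\phi)\ge\mu_1$ there. All these measures have mass one, so
$$Q(\rho)\ge\MA_\nu(\hat\phi)(Z).$$

For integers $k\ge0$, let $Z_k\subset D$ consist of the points over $Z$ at which $5R\theta k\le|dg|<5R\theta(k+1)$. For $0\le s\le1/2$ put $\chi_s=(1-s)\tilde\rho+s\phi_1$. If $x\in Z_k$, then
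$$\partial\chi_s(x)\subset\partial\hat\phi(x)\cap\overline B\big(d\phi_0(x)-s\,dg(x),\,R\theta\big).$$
Take $s_i=i/2k$ for $0\le i\le k$, with $s_0=0$ if $k=0$. For fixed $x\in Z_k$, the $k+1$ balls are disjoint. The slopes supporting $\hat\phi$ at two different points form a null set. Hence the sets $\partial\chi_{s_i}(Z_k)$ are disjoint up to null sets.

The function $\chi_s-\theta\rho/2$ is convex. Superadditivity of the Monge-Amp\`ere measure \cite[Chapter 1]{Gu} therefore gives $|\partial\chi_s(Z_k)|\ge(\theta/2)^n|\partial\rho(Z_k)|$. Thus
$$|\partial\hat\phi(Z_k)|\ge(k+1)(\theta/2)^n|\partial\rho(Z_k)| .$$
Sum over $k$, and use that $\nu$ is comparable to Lebesgue measure on $D^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Fix a small $\eps>0$. Below, $o(1)$ refers to $\eps\to0$ with all other data fixed.

\emph{Step 1: the construction.} Start from $\rho_0=\phi_0-t/\theta$. Given $\rho_j$, put
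$$A_j=A(\rho_j),\quad K_j=M\setminus A_j,\quad U_j=\{\psi_1>\tilde\rho_j^{\,*}\}\subset M^*,$$
$$V_j=\nu(U_j),\qquad \tau_j=\eps\,\theta^{2-n}V_j,\qquad Q_j=Q(\rho_j).$$
Let $K_j^\eps$ be the closed $\eps$-neighbourhood of $K_j$. Define $\rho_{j+1}$ as the largest convex section that is at most $\rho_j-\tau_j/\theta$ on $M$ and at most $\omega$ on $K_j^\eps$. Equivalently,
\begin{equation}\label{eq:rec}
\rho_{j+1}^*(y)=\max\Big\{\rho_j^*(y)+\tau_j/\theta,\ \max_{x\text{ over }K_j^\eps}\big(\langle x,y\rangle-\omega(x)\big)\Big\}.
\end{equation}
We have $A_0=\{g>t\}$, and $K_0\neq\emptyset$ by admissibility. Since $K_{j+1}\supset K_j^\eps$, we reach $K_N=M$ for some $N\le1+\diam(M)/\eps$. The sets $A_j$ and $U_j$ decrease with $j$.

By the Fenchel-Young inequality, $(d\tilde\rho_j^{\,*})^{-1}(A_j)\subset U_j\subset T_1^{-1}(A_j)$. Therefore
\begin{equation}\label{eq:sand}
\MA_\nu(\tilde\rho_j)(A_j)\le V_j\le\mu_1(A_j)\le V_j+Q_j .
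\end{equation}
We will relate the height $\max g-t$ to
$$E=\eps\sum_{j=0}^NQ_j\qquad\text{and}\qquad S=\sum_{j=0}^N\tau_j .$$

\emph{Step 2: the height.} Let $\rho_{j+1}^*$ be differentiable at $y$, with $x=d\rho_{j+1}^*(y)\in D$. Up to a null set, such $y$ form a fundamental domain in $\Omega^*$. Suppose that the second term in \eqref{eq:rec} is the larger one. Since $\rho_{j+1}\le\omega$ on $K_j^\eps$, its maximum is attained at $x$, and $\rho_{j+1}(x)=\omega(x)$. Choose $x'$ over $K_j$ within distance $\eps$ of $x$. Then $\rho_j^*(y)\ge\langle x',y\rangle-\omega(x')$, so
$$\rho_{j+1}^*(y)-\rho_j^*(y)\le C\eps\,|y-d\omega(x)|+C_\omega\eps^2,$$
where $C_\omega$ depends on $\omega$. The norm on the right vanishes unless $x$ lies over $Z(\rho_{j+1})$, and it is always at most $R+|dg(x)|/\theta$. By Lemma~\ref{lem:flux},
$$\int(\rho_{j+1}^*-\rho_j^*)\,d\nu\le\tau_j/\theta+C\eps\,\theta^{-n}Q_{j+1}+C_\omega\eps^2 .$$
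On the other hand, $\rho_N\le\omega$ gives $\max(\rho_N^*-\rho_0^*)\ge(\max g-t)/\theta$, while $\osc(\rho_N^*-\rho_0^*)\le C$ by (b). Summing over $j$, we obtain
\begin{equation}\label{eq:1}
\max g-t\le C\theta+S+C\theta^{1-n}E+o(1).
\end{equation}

\emph{Step 3: the test function.} Put $\ell=\eps\sum_j1_{A_j}$. This function is nonnegative and vanishes off $A_0$. Since $K_{j+1}\supset K_j^\eps$, we have $\ell(x')-\ell(x)\le(d(x,x')+\eps)1_{A_0}(x')$. Hence $\int\ell\,d(\mu_1-\mu_0)\le\mathcal W+\eps$. Lemma~\ref{lem:mass} and \eqref{eq:sand} give $Q_j\le\mu_1(A_j)-\mu_0(A_j)+C\theta V_j$. Therefore
\begin{equation}\label{eq:2}
E\le\mathcal W+\eps+C\theta^{n-1}S .
\end{equation}

\emph{Step 4: the bound on $S$.} Fix $k\ge0$. The indices $j$ with $2^{-k-1}<V_j\le2^{-k}$, if there are any, form an interval $[j_0,j_1]$. With all sums taken over $j_0\le j<j_1$, put
$$r_k=\sum\tau_j,\qquad \beta=\sum\tau_j1_{A_j},\qquad a=\sum\tau_j1_{U_{j+1}},\qquad v=\psi_1-(\phi_1+\beta)^* .$$
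We claim that
\begin{equation}\label{eq:v}
a\le v\le\beta\circ T_1 .
\end{equation}
The upper bound follows by testing the supremum in $(\phi_1+\beta)^*(y)$ at $T_1(y)$. The lower bound says that $\langle x,y\rangle-\phi_1(x)-\beta(x)\le\psi_1(y)-a(y)$ for all $x$ and $y$. This is clear if $\beta(x)\ge a(y)$. Otherwise let $i\le j_1$ be maximal with $y\in U_i$, and let $j\ge j_0$ be minimal with $x\notin A_j$. Then $j<i$, and
$$\phi_1(x)\ge\tilde\rho_j(x)\ge\tilde\rho_i(x)+\tau_j+\dots+\tau_{i-1}=\tilde\rho_i(x)+a(y)-\beta(x).$$
Since $\tilde\rho_i^{\,*}(y)<\psi_1(y)$, the claim follows.

By \eqref{eq:v}, $v\ge r_k$ on $U_{j_1}$, and $v=0$ on $\{u_1\le t\}$. These sets have $\sigma$-measure at least $c2^{-k}$ and $1/4$. Apply Proposition~\ref{prop:coer} to the solution $\phi_1$ and the competitor $(\phi_1+\beta)^{**}\le\phi_1+\beta$. With \eqref{eq:sand}, this gives
\begin{align*}
c\,r_k^2\,2^{-k(1-1/n)}&\le\int\beta\,d\mu_1-\int a\,d\nu\\
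&\le\sum\tau_j(Q_j+V_j-V_{j+1})\le\theta^{2-n}2^{-k}(E+\eps).
\end{align*}
So $r_k^2\le C2^{-k/n}\theta^{2-n}(E+\eps)$. The omitted term $\tau_{j_1}$ is at most $\eps\theta^{2-n}2^{-k}$. Summing over $k$, we find
\begin{equation}\label{eq:3}
S\le C(\theta^{2-n}E)^{1/2}+o(1).
\end{equation}

Inserting \eqref{eq:3} in \eqref{eq:2} gives $E\le2\mathcal W+C\theta^n+o(1)$. By \eqref{eq:3} we also have $S\le C(\theta+\theta^{1-n}E)+o(1)$. Insert both bounds in \eqref{eq:1} and let $\eps\to0$.
\end{proof}

\subsection{Dual measures bounded from below}
Lemma~\ref{lem:mass} is not available when $\nu$ is irregular, so we use a function of $g$ as the test function.

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
We may assume that $W$ is small. Let $t<\max g$ be admissible. For $\tau\in[t,\max g]$ put $\lambda(\tau)=\max_{\{g\ge\tau\}}|dg|$, using the Riemannian norm. This function is nonincreasing, and by (b) it is bounded by a uniform constant $\Lambda$. The set
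$$I_k=\{\tau:2^{-k-1}\Lambda<\lambda(\tau)\le2^{-k}\Lambda\}$$
is an interval. Let $r_k$ be its length and $a_k$ its left endpoint, and put $\chi_k(\tau)=\min\{(\tau-a_k)_+,r_k\}$. Empty intervals are omitted.

For every $k_0$, the function $\Lambda^{-1}\sum_{k<k_0}2^k\chi_k(g)$ is $1$-Lipschitz. Integrating it against $\mu_1-\mu_0$ and using \eqref{eq:var}, we get
\begin{equation}\label{eq:slabs}
\sum_{k<k_0}2^k\int_0^1\En_{\psi_s}(\chi_k(u_s))\,ds\le CW .
\end{equation}

Suppose that $r_k>0$. Choose $x\in D$ with $g(x)\ge a_k+r_k/2$ and $|dg(x)|>2^{-k-1}\Lambda$. The points $d\phi_{s'}(x)$, $0\le s'\le1/3$, form a segment in $D^*$ of length at least $c2^{-k}$. At $d\phi_{s'}(x)$ we have $u_{s'}=g(x)$. Since $u_s$ increases with $s$, the function
$$\bar u=3(\psi_{2/3}-\psi_{1/3})=3\int_{1/3}^{2/3}u_s\,ds$$
is at least $g(x)$ on the segment. It is uniformly Lipschitz, and $u_s\ge\bar u$ for $s\ge2/3$. For such $s$, the function $v=\chi_k(u_s)$ is therefore at least $r_k/4$ on the $cr_k$-neighbourhood $Y$ of the segment.

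We have $|Y|\ge c2^{-k}r_k^{n-1}$. Since $n\ge2$, the set $Y$ lies in a slab of width $2cr_k$. Multiply $v^2$ by a fixed cutoff function equal to one near $D^*$, and integrate along lines normal to the slab. This gives $\int_Yv^2\,dy\le Cr_k\|v^2\|_{W^{1,1}}$. As $v=0$ on $\{u_1\le t\}$, Lemma~\ref{lem:sob} yields $\En_{\psi_s}(v)\ge c2^{-k}r_k^n$.

Now \eqref{eq:slabs} shows that $\sum_{k<k_0}r_k^n\le CW$, and so $\sum_{k<k_0}r_k\le Ck_0^{1-1/n}W^{1/n}$. Following a geodesic from a maximum point of $g$ shows that $\max g-\tau\le\lambda(\tau)\diam M$. Hence the remaining part of $[t,\max g]$ has length at most $C2^{-k_0}$. Take $k_0=\lceil\log_2(1/W)\rceil$.
\end{proof}

\section{Special Hessian manifolds}\label{sec:special}
When $M$ is special, $L$ carries a flat Hessian metric \cite{CY,HO}. Lifting to a finite cover preserves $\osc g$ and does not increase $W_p$. By Bieberbach's theorem we may thus assume that $M=M^*$ is a flat torus, that $\phi_\rf=|x|^2/2$, and that $\nu=\sigma$ is normalized Lebesgue measure.

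For a smooth strictly convex section $\psi$, put $\mathcal LH=\dv((D^2\psi)^{-1}\nabla H)$. Given $\zeta\in L^2$, solve $-\mathcal LH=\zeta-\int\zeta\,d\sigma$ and put $J(\zeta)=(D^2\psi)^{-1}\nabla H$.

\begin{lemma}\label{lem:cz}
For $2\le p<\infty$ and $p'=p/(p-1)$, we have $\|J(\zeta)\|_{L^{p'}}\le Cp\|\zeta\|_{L^{p'}}$, with $C$ independent of $\psi$ and $p$.
\end{lemma}
\begin{proof}
First let $p=2$, and let $\zeta$ be smooth with mean zero. Write $H=G\circ\nabla\psi$, so that $J=(\nabla G)\circ\nabla\psi$. Then $DJ$ is the product of a symmetric matrix and a positive definite one, so $\tr((DJ)^2)\ge0$. Hence
$$\partial_i\partial_j(J_iJ_j)=2\dv(J\dv J)+\tr((DJ)^2)-(\dv J)^2\ge-2\dv(\zeta J)-\zeta^2 .$$
Integrate against $\eta=\psi-|y|^2/2-\min(\psi-|y|^2/2)$, which is nonnegative and uniformly bounded and Lipschitz. Since $D^2\eta=D^2\psi-I$, we get
$$\|J\|_{L^2}^2\le\En_\psi(H)+C\|\zeta\|_{L^2}\|J\|_{L^2}+C\|\zeta\|_{L^2}^2 .$$
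By Lemma~\ref{lem:sob}, $\En_\psi(H)=\int H\zeta\,d\sigma\le C\En_\psi(H)^{1/2}\|\zeta\|_{L^2}$. This proves the case $p=2$.

Next let $\zeta\ge0$ be smooth with mean one, and let $\Lambda>1$. Let $H_1$ minimize $\frac12\En_\psi(H)+\int(\Lambda-\zeta)H\,d\sigma$ over $H\ge0$. The functional is coercive because $\Lambda>1$. By the regularity theory of the obstacle problem \cite[Chapter IV]{KS}, $H_1\in W^{2,2}$. The function $\zeta_2=\zeta+\mathcal LH_1$ is at most $\Lambda$, equals $\Lambda$ on $\{H_1>0\}$, and equals $\zeta$ almost everywhere else.

Thus $0\le\zeta_2\le\Lambda$ and $\int\zeta_2\,d\sigma=1$, which gives $\sigma(H_1>0)\le1/\Lambda$. Almost everywhere off $\{H_1>0\}$ we have $J(\zeta)=J(\zeta_2)$. By the $L^2$ bound,
$$\sigma(|J(\zeta)|>\Lambda)\le\Lambda^{-1}+C\Lambda^{-2}\|\zeta_2\|_{L^2}^2\le C/\Lambda .$$
The same bound is trivial for $\Lambda\le1$. By linearity and density, $J$ is of weak type $(1,1)$, uniformly in $\psi$. Marcinkiewicz interpolation proves the lemma for $p\ge3$, and Riesz-Thorin interpolation covers $2\le p\le3$.
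\end{proof}

\begin{proposition}\label{prop:lp}
For $2\le p<\infty$, we have $\|\phi_1^*-\phi_0^*\|_{L^p/\R}\le Cp\,W_p(\mu_0,\mu_1)$.
\end{proposition}
\begin{proof}
Write $W_p=W_p(\mu_0,\mu_1)$. Choose random variables $X\in M$ and $Y\in\R^n$ such that $X$ and $X+Y$ have laws $\mu_0$ and $\mu_1$, and $\|Y\|_{L^p}=W_p$. Let $\xi$ be an independent Gaussian, and let $\mu^s$ be the law of $X+sY+\xi$. The measures $\mu^s$ have positive densities that are smooth in all variables. They satisfy $\partial_s\mu^s+\dv(\mu^sv^s)=0$, where $v^s$ is the conditional expectation of $Y$ given $X+sY+\xi$. In particular $\|v^s\|_{L^p(\mu^s)}\le W_p$.

Let $\psi^s$ be the Legendre transform of a solution for $(\mu^s,\nu)$. By (c) and the implicit function theorem, it can be chosen smooth in $s$. Differentiating $\int G\,d\mu^s=\int G(\nabla\psi^s)\,d\sigma$, with $G$ as in the preceding proof, gives
$$\int\zeta\,\partial_s\psi^s\,d\sigma=\int J(\zeta)\cdot\nabla\partial_s\psi^s\,d\sigma=\int J(\zeta)\cdot v^s(\nabla\psi^s)\,d\sigma$$
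for every smooth $\zeta$ of mean zero. By Lemma~\ref{lem:cz} and duality, $\|\partial_s\psi^s\|_{L^p/\R}\le CpW_p$. Integrate in $s$, let the variance of $\xi$ tend to zero, and use Theorem~\ref{thm:geom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
The cases $n=1$ and $p=1$ follow from Theorem~\ref{thm:geom}. Let $n\ge2$ and $1<p<\infty$, let $\pi$ be optimal for $W_p$, and define $\theta$ by $\theta^{p+n-1}=W_p^p$. We may assume that $\theta$ is small and that the sections are smooth and strictly convex.

Suppose that $p\ge2$. Proposition~\ref{prop:lp} gives a number $m$ with $\sigma(|\psi_1-\psi_0-m|>\theta)\le C_p\theta^{n-1}$. Since $u_0\le\psi_1-\psi_0$, we get $\mu_0(g>m+\theta)\le C_p\theta^{n-1}$. Also $\pi(d(x,x')>\theta)\le\theta^{n-1}$, and $g$ is uniformly Lipschitz. So the number $t=m+C\theta$ satisfies $\mu_1(g>t)\le C_p\theta^{n-1}$, and in particular it is admissible. H\"older's inequality gives
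$$\mathcal W\le W_p\,(C_p\theta^{n-1})^{1-1/p}\le C_p\theta^n .$$
By Proposition~\ref{prop:local}, $\max g\le m+C_p\theta$. Interchanging the two sections gives $\min g\ge m-C_p\theta$.

If $1<p<2$, let $\mu'$ be obtained from $\mu_0$ by performing only the moves of $\pi$ of length at most $\theta$. Then $W_2(\mu_0,\mu')^2\le\theta^{n+1}$ and $W_1(\mu',\mu_1)\le\theta^n$. The cases $p=2$ and $p=1$ give $\osc g\le C\theta$.

Finally, (b) and Proposition~\ref{prop:lp} give $(\osc g)^{1+n/p}\le CpW_\infty$ for all finite $p\ge2$. If $W_\infty$ is small and $\osc g\ge W_\infty$, take $p=\log(1/W_\infty)$. Then $(\osc g)^{-n/p}\le e^n$, which proves the last assertion. The remaining cases are trivial.
\end{proof}

\section{Atomic measures and piecewise affine sections}
We now prove Theorem~\ref{thm:sharp}. Choose coordinates with $0\in\Omega^*$ and $d\psi_\rf(0)=0$. Replacing every section $\psi(y)$ by $s^{-2}\psi(sy)-b$, for fixed $s$ and $b$, changes the quantities in the theorem only by bounded factors. Since $\psi_\rf$ is nearly quadratic near $0$, we can arrange in this way that $\psi_\rf<0$ for $|y|\le3\sqrt n$, and that $\psi_\rf>2(1+|y|)$ outside a ball $B$ whose closure embeds in $M^*$.

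Let $H$ be convex on $\R^n$, with $0\le H\le1+|y|$. Let $[H]$ be the section equal to $\max(H,\psi_\rf)$ on $B$ and to $\psi_\rf$ off the translates of $B$. It is convex, it is at least $H$ on $\Omega^*$, and it equals $H$ for $|y|\le3\sqrt n$. Write $y=(y_1,y')$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Let $I$ be the segment from $0$ to $e_1$. For small $h>0$, put
$$\psi_0=[(\dist(\cdot,I)-h)_+],\qquad \mu_0=\MA_\nu(\psi_0^*).$$
Then $\mu_0$ has an atom at $0$, whose mass $m=\nu(\dist(\cdot,I)\le h)$ is comparable to $h^{n-1}$. Let $\mu_1$ be obtained by moving this atom to $he_1$. Then $W_p(\mu_0,\mu_1)\le Ch^{(p+n-1)/p}$.

Let $\psi_1$ be the transform of the solution for $\mu_1$. Define $\kappa$ by $\osc(\psi_1-\psi_0)=\kappa h$, and normalize so that $0\le\psi_1-\psi_0\le\kappa h$. We must bound $\kappa$ from below, so assume $\kappa\le1$.

For some $b$ we have $\psi_1\ge h(y_1-b)$, with equality on a set $X\subset\Omega^*$ satisfying $\nu(X)\ge m$. Evaluating at $e_1$ gives $b\ge1-\kappa$. On $X$ we have $(\dist(y,I)-h)_+\le h(y_1-b)$, which forces $1-\kappa\le y_1\le1+3h$ and $|y'|\le3h$. Thus $m\le C(\kappa+h)h^{n-1}$, and $\kappa\ge c$ for small $h$.
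\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Put $\psi_0=[\,|y|\,]$, $\psi_1=[\max(|y|,h)]$ and $\mu=\MA_{\nu_0}(\psi_0^*)$. Let $\nu_1$ be obtained from $\nu_0$ by projecting the mass of $\{|y|<h\}$ radially onto $\{|y|=h\}$. Since $d\psi_0(y)\in\partial\psi_1(hy/|y|)$ for $0<|y|<h$, the section $\psi_1^*$ is a solution for $(\mu,\nu_1)$. We have $W_1(\nu_0,\nu_1)\le Ch^{n+1}$ and $\osc(\psi_1-\psi_0)=h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(iii)]
Let $K$ be a large integer, and put
$$N=K^n,\qquad\lambda_k=N^{-k},\qquad r=\lambda_{K+1},\qquad h=Kr\le\lambda_K .$$
Write $t=y_1$ and $z=\|y'\|_\infty$. For $i=0,1$ define
$$a_i(t)=r\sum_{k=1}^K\Big(1+i-\frac t{\lambda_k}\Big)_+,\qquad b_i(t)=r\sum_{k=3}^K\Big(1+i-\frac t{3\lambda_k}\Big)_+,$$
$$H_i=\max\big\{a_i(t),\ b_i(t)+z/2,\ \max(z,-t)-3h\big\}.$$
Then $H_0\le H_1$ and $H_1(0)-H_0(0)=h$.

\emph{The gradients.} Let $s_k=\sum_{j=1}^k\lambda_j^{-1}$, and let $e$ range over the signed coordinate vectors of $\R^{n-1}$. The gradients of the $H_i$ are among the points
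$$\alpha_k=(-rs_k,0)\quad(0\le k\le K),\qquad \beta_k^e=\big(-r(s_k-s_2)/3,\,e/2\big)\quad(2\le k\le K),$$
together with $\gamma^e=(0,e)$ and $\gamma^0=(-1,0)$.

We have $rs_K\le2/N$. So if one of the first two terms of $H_i$ is maximal, then $\max(z,-t)\le20h$, and hence $a_i-b_i\le Cr$. It follows that $H_0=H_1$ outside the box $\{-20h\le t\le2\lambda_1,\ z\le20h\}$. It also follows that
\begin{equation}\label{eq:cells}
|\{dH_i=\alpha_k\}|\le Cr^{n-1}\lambda_k\ \ (k\ge1),\qquad |\{dH_i=\beta_k^e\}|\le Ch^{n-1}\lambda_k\ \ (k\ge3).
\end{equation}

\emph{The arrows.} Write $v\to w$ if some $y$ with $|y|<3\sqrt n$ has $v\in\partial H_0(y)$ and $w\in\partial H_1(y)$. Let $k\ge3$ and $t=5\lambda_k/2$. Then
$$a_0-b_0=\tfrac{11}6r+O(r/N),\qquad a_1-b_1=\tfrac{17}6r+O(r/N).$$
The point $(t,4re)$ therefore gives $\beta_k^e\to\alpha_{k-1}$. The point $(t,(6h+b_0(t)+b_1(t))e)$ gives $\gamma^e\to\beta_k^e$. The points $(1,0)$, $(1,6he)$ and $(-1,e)$ give arrows in both directions for the pairs $(\alpha_0,\beta_2^e)$, $(\beta_2^e,\gamma^e)$ and $(\gamma^e,\gamma^0)$.

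\emph{The measures.} Put $\phi_i=[H_i]^*$. Start from $\nu=\sigma/2$ and $\mu_i=\frac12\MA_\sigma(\phi_i)$. The difference $\mu_1-\mu_0$ is a combination of Dirac masses at the listed gradients. Its total variation is at most $Ch^{n-1}$, and its coefficients obey the bounds in \eqref{eq:cells}.

Given an arrow $v\to w$ realized at $y$, we may add $m\delta_y$ to $\nu$, $m\delta_v$ to $\mu_0$ and $m\delta_w$ to $\mu_1$. After this, $\mu_i$ and $\nu$ still have a coupling concentrated on the graph of $\partial\phi_i$. For $k\ge3$, use $\beta_k^e\to\alpha_{k-1}$ to cancel a positive coefficient at $\beta_k^e$, and $\gamma^e\to\beta_k^e$ to cancel a negative one. Then use the two-way arrows to transfer the coefficients at $\gamma^0$, $\gamma^e$ and $\beta_2^e$ to $\alpha_0$. The mass added to $\nu$ is at most $Ch^{n-1}<1/2$. Complete all three measures to probability measures with the arrow $\alpha_0\to\alpha_0$.

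Now $\nu\ge\sigma/2$, each $\phi_i$ is a solution for $(\mu_i,\nu)$, and
$$\mu_1-\mu_0=\sum_{k=1}^Kc_k(\delta_{\alpha_k}-\delta_{\alpha_0}),\qquad |c_k|\le C(r^{n-1}\lambda_k+h^{n-1}\lambda_{k+1})\le Cr^{n-1}\lambda_k .$$
Since $|\alpha_k-\alpha_0|\le2r/\lambda_k$, we get $W_1(\mu_0,\mu_1)\le CKr^n$, whereas $\osc(\phi_0-\phi_1)\ge Kr$. Also $\log(1/r)\le CK\log K$. If Theorem~\ref{thm:rough} held with a power $a\ge0$ of the logarithm, we would therefore have $K^{1-1/n}\le C(K\log K)^a$ for all large $K$. This forces $a\ge1-1/n$.
\end{proof}

\end{document}
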